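\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\xhdr}[1]{\paragraph*{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DEL}{\mathrm{DEL}}
\newcommand{\STOP}{\mathrm{STOP}}
\newcommand{\val}{\mathrm{val}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Returns to Search Bound the Price of Delegation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal who cannot search for solutions herself may hand the search to an
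agent, keeping only the right to accept or reject what he proposes. Kleinberg
and Kleinberg showed that when the agent picks one of $n$ independent samples,
this costs her at most half of the first-best value. Later work extended
constant-factor guarantees to sums of sample values. Many solutions, though,
are assembled from discoveries that are useful only in combination, and these
guarantees do not apply to them.

We prove a guarantee for every objective and every feasibility constraint. If
the agent's draws are independent, then however he ranks the solutions, the
principal can come within a factor
$1+O\big(\frac{1}{1-t}\ln\frac{1}{1-t}\big)$ of what she would find herself
with a fraction $t$ of his effort. Thus twice the effort recovers a constant
share of the first-best value, and $1/\eps$ times the effort recovers a
$1-O(\eps)$ share. The order of the bound is tight for every $t$, and we find
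its leading constant as $t\to1$. At equal effort, the loss is bounded in terms
of one number, the elasticity of the first-best value with respect to effort.
It is a constant factor for all subadditive objectives, and its worst case is
$(1+o(1))\,d\ln d$ when a solution combines at most $d$ discoveries. Our
mechanisms replace a threshold by a system of {\em hurdles}, and their analysis
connects delegation to hypercontractivity for global functions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Organizations often separate the authority to approve a plan from the work of
finding one. A firm's management approves a product that its laboratory has
put together from the results of many experiments. A regulator approves a
package of divestitures that two merging companies have put together from the
deals open to them. In each case a {\em principal} sees one finished proposal,
which she can check, and only the {\em agent} who did the searching knows what
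else was found.

The difficulty is that the agent has his own ranking of the plans, and the
principal cannot pay him to adopt hers. She can only announce in advance which
proposals she will accept. If she is generous, he will bring a plan he likes
and keep quiet about a better one. If she is strict, he will often have nothing
to bring. Economists have studied this tradeoff since the work of
\citet{holmstrom}, and \citet{av} formulated the version in which the agent's
options are random.

\citet{kk} asked how much of the first-best value survives such an
arrangement, and whether there is a general reason for delegation to work as
well as it does. When a solution is one of $n$ independent samples, they
showed, through a correspondence with prophet inequalities, that a threshold
on quality keeps half of the value. Constant factors are now also known when a
solution is a feasible set of samples whose values are added together
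\citep{bd,bhks,abhm-matroid,abhm-dc}. In all of these results a discovery has
a value of its own. In the examples above it need not: a new compound may be
worthless without a way to manufacture it, and a divestiture worthless without
a buyer.

\xhdr{The Present Work}
We take up the question of Kleinberg and Kleinberg with no assumption on how
discoveries combine. Any collection of discoveries may form a solution, and
that solution may have any value.

In this generality the loss from delegation is unbounded. Our main finding is
that it can be large for only one reason: the first-best value must be very
sensitive to the amount of search. In every problem, delegation is comparable
to an efficient search that makes somewhat fewer draws, and we determine the
rate of exchange between the two. The statement has the same form as the
theorem of \citet{bk} that an extra bidder makes up for the lack of an optimal
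auction, and the theorem of \citet{rt} that selfish routing is no worse than
optimal routing of twice the traffic. Like the latter, it needs essentially no
assumption on the functions involved.

\subsection{Overview of the Model}

The agent makes $n$ independent draws, not necessarily from the same
distribution. A solution requires certain draws to have certain outcomes, and
it is {\em available} when they do. The principal names a set of eligible
solutions, and the agent proposes an eligible, available one if there is any.
We assume that he picks the one that is worst for her, so our guarantees
require no knowledge of his ranking. Let $\DEL$ be the largest expected value
she can secure in this way.

For comparison, let $\OPT(t)$ be the expected value of the best available
solution when each draw is made only with probability $t$. Then
$\OPT=\OPT(1)$ is the usual first-best benchmark, and $\OPT(t)$ is what the
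principal would obtain by searching with a fraction $t$ of the agent's effort.
We call $\OPT/\DEL$ the {\em price of delegation}.

\subsection{Overview of Results}

Let $\rho(t)$ be the supremum of $\OPT(t)/\DEL$ over all search problems. It
is not obvious that this is finite for any $t>0$. Our main result,
Theorem~\ref{thm:main}, is that
\[
  \rho(t)=1+\Theta\Big(\frac{1}{1-t}\ln\frac{1}{1-t}\Big)
  \qquad\text{for } 0<t<1,
\]
and that the implied constant tends to $1$ as $t\to1$. An agent who searches
one percent more than the principal would have searched therefore gives her a
constant fraction of her first-best value, in every problem. An agent who
searches $1/\eps$ times as much gives her a $1-O(\eps)$ fraction.

\xhdr{Bounds at equal effort}
Let $\eta=\OPT'(1)/\OPT(1)$ be the elasticity of the first-best value with
respect to effort. We show that the price of delegation is
$O((1+\eta)\ln(2+\eta))$, and that this is the best possible bound in terms of
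$\eta$ (Theorem~\ref{thm:equal}). The models with single samples or sums of
samples all have $\eta\le1$, which gives a common explanation for their
constant factors. Under any downward-closed constraint, we obtain a constant
price for subadditive objectives, and a price of $O(d\log d)$ for polynomials
of degree $d\ge2$ with nonnegative coefficients. When each solution uses at
most $d$ draws, the worst-case price is
\[
  d\ln d\pm O(d\ln\ln d)
\]
(Theorem~\ref{thm:rank}). The case $d=1$ is the one studied by \citet{kk}.

\xhdr{From thresholds to hurdles}
A threshold on quality already fails when $d=2$, because the agent can make
poor use of a good discovery. Suppose that for $j=1,\dots,m$ there is a
discovery $u_j$ that is made with probability $2^{-j}$, and a design $e_j$
that is always at hand. For $i\le j$, combining $u_j$ with $e_i$ is worth
$2^i$. Then $\OPT\ge m/2$. But the agent can meet any threshold with the least
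valuable design that clears it, which holds the principal's expected value to
at most $2$.

The remedy is to demand more of a proposal that contains a more promising
discovery. We attach a nonnegative {\em hurdle} to every combination of
discoveries, and accept a proposal when its value exceeds the sum of the
hurdles of the combinations it contains. The hurdles solve a convex program.
They have the property that when the agent has made a combination with a
positive hurdle, he can seldom get a proposal accepted without disclosing all
of it.

\xhdr{A connection to sharp thresholds}
We show that hurdles account for all of the first-best value except on one
exceptional event. This event is {\em global}: it is unlikely, and it stays
unlikely after conditioning on the outcomes of any few draws. Such events are
central to the theory of sharp thresholds \citep{friedgut,kllm}, where it is
shown that they are fragile under small random changes. So the value that the
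principal misses is value that would mostly vanish if the search were a little
smaller.

\xhdr{A separation from optimal stopping}
The logarithms in our bounds are specific to delegation. Consider a gambler who
inspects the solutions in the agent's order of preference and must accept or
reject each one on the spot. We show that he loses only a factor $1/(1-t)$
against $\OPT(t)$, and only $O(d)$ against $\OPT$ when solutions use at most
$d$ draws (Proposition~\ref{prop:stop}). He does better than the principal
because he learns from the solutions he rejects.

\subsection{Further Discussion of Related Work}

\citet{bd} extended the approach of \citet{kk} to sets of samples with
additive values. For matroid constraints the optimal guarantee is $1/2$
\citep{abhm-matroid}. For arbitrary downward-closed constraints, \citet{bhks}
obtained $0.1098$, and \citet{abhm-dc} recently placed the optimal guarantee
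between $29/70$ and $0.48105$. These are the closest earlier results, and we do
not improve their constants for additive objectives. Abdi et al.\ credit the
principal for {\em forced} items, which lie in every acceptable proposal. Our
Lemma~\ref{lem:hurdle} uses the same idea for combinations of any size. To our
knowledge, no earlier work bounds the price of delegation for general
objectives.

Other work changes different parts of the model. \citet{bdp} study costly
sampling, and \citet{hrs} study competition among agents. \citet{gs} let the
principal verify several proposals and randomize among them. We keep a single
agent with a fixed amount of effort, and our lower bounds do not address
randomization among several verified proposals. Prophet inequalities for values
that are functions of hidden independent variables are studied by \citet{isw}
and \citet{correa}. In our setting the variables behind a proposal are visible.

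Several of our tools are borrowed. Splitting value into a price and a surplus
is standard in the study of prophet inequalities \citep{sc,fgl}. Our convex
program is dual to a selection problem with {\em spread} constraints, in the
spirit of \citet{talagrand} and \citet{fknp}. The hypercontractive inequality
is due to \citet{kllm,kllm-codes}. Our main lower bound uses the random chain
argument of \citet{lubell}, in a form related to bounds for families without
forks \citep{dk}.

\section{Model and Preliminaries}
\label{sec:model}

\subsection{Search Problems}

There are $n$ independent draws $\omega_1,\dots,\omega_n$. Draw $i$ takes
values in a finite set $\Omega_i$, each element of which has positive
probability. (We discuss infinite sets below.) A {\em fragment} is a set
$U=\{(i,a_i):i\in I\}$, where $I\subseteq[n]$ and $a_i\in\Omega_i$. We identify
$\omega$ with the fragment $\{(i,\omega_i):i\in[n]\}$, and we write
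$\pi(U)=\Pr(U\subseteq\omega)$. The notation $\Pr(\,\cdot\mid U)$ means
conditioning on $U\subseteq\omega$.

\begin{defn}[search problem]
A {\em search problem} consists of such draws, a family $\sol$ of fragments
called {\em solutions}, and a value $x(S)\ge0$ for each $S\in\sol$. A solution
$S$ is {\em available} if $S\subseteq\omega$. The problem has {\em rank} at
most $d$ if $|S|\le d$ for all $S\in\sol$.
\end{defn}

We assume that some solution has positive value. The empty fragment may be a
solution, and it is then distinct from the status quo $\bot$, which is worth
$0$. If several plans rest on the same fragment, the principal can forbid all
but her favorite, so one solution per fragment is enough. The distributional
model of \citet{kk}, with labelled samples, is the case of rank one.

For a fragment $F$, let $M(F)=\max\{x(S):S\in\sol,\ S\subseteq F\}$. Here and
below, a maximum or minimum over an empty set of solutions is $0$. We abbreviate
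$M(\omega)$ to $M$. Let $\omega^t$ be obtained from $\omega$ by keeping each
draw independently with probability $t$, and put
\[
  \OPT(t)=\E\,M(\omega^t),\qquad \OPT=\OPT(1).
\]
The function $\OPT(t)$ is a polynomial. Writing $\omega^{-i}$ for $\omega$
without draw $i$, its {\em elasticity} at $t=1$ is
\begin{equation}\label{eq:eta}
  \eta=\frac{\OPT'(1)}{\OPT}
      =\frac{\sum_{i}\E\,[M(\omega)-M(\omega^{-i})]}{\E\,M(\omega)} .
\end{equation}

\subsection{Mechanisms and Their Guarantees}

The agent has a utility $y(S)>0$ for each solution, and utility $0$ for
$\bot$. In a {\em single proposal mechanism}, the principal commits to an
{\em eligible set} $R\subseteq\sol$. The agent observes $\omega$ and proposes an
available solution, which is adopted if it lies in $R$. Define
\[
  \val(R)=\E\,\min\{x(S):S\in R,\ S\subseteq\omega\},
  \qquad \DEL=\max_{R\subseteq\sol}\val(R).
\]
The next lemma explains why $\DEL$ is the right quantity for both upper and
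lower bounds.

\begin{lem}\label{lem:del}
For every $y$, the eligible set $R$ gives the principal expected value at least
$\val(R)$. Conversely, for every $\theta\in(0,1)$ there is a utility $y$ for
which no eligible set gives her more than $\DEL$, and no rule that adopts each
proposal $S$ with some probability $\phi(S)$ gives her more than
$\DEL+\theta\cdot\OPT$.
\end{lem}
\begin{proof}
Since $y>0$, the agent proposes an eligible solution whenever one is available.
This proves the first claim. For the converse, choose $y$ so that
$\theta y(S)>y(S')$ whenever $x(S)<x(S')$. Facing an eligible set $R$, the agent
picks a least valuable available member, and the principal receives $\val(R)$.
Given a randomized rule $\phi$, put $R=\{S:\phi(S)\ge\theta\}$. A proposal
outside $R$ yields at most $\theta M$. If the agent proposes $S'\in R$, then no
available $S\in R$ has $x(S)<x(S')$, since otherwise
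$\phi(S)y(S)>y(S')\ge\phi(S')y(S')$. So the principal receives at most
$\val(R)+\theta\cdot\OPT$.
\end{proof}

As observed in \citet[Lemma 1]{kk}, deterministic mechanisms with richer
messages add nothing. If only available solutions can be adopted, the agent
obtains his favorite available solution in the range of the mechanism, and that
range serves as an eligible set.

Finiteness of the sets $\Omega_i$ is only a convenience. On general probability
spaces, let $x_I(\omega_I)$ be the value of the best solution that uses exactly
the draws in $I$, or $0$ if there is none, and suppose that it is integrable.
We can approximate each $x_I$ in $L^1$ by a nonnegative function $\tilde x_I$
that depends only on finite partitions of the sets $\Omega_i$. This changes
$\OPT(t)$ and every $\val(R)$ by at most $\sum_I\E|x_I-\tilde x_I|$. Our upper
bounds therefore carry over, with $\DEL$ defined as a supremum.

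\section{Analyzing Delegated Search Via Hurdles}
\label{sec:hurdles}

In this section we construct our mechanisms and identify the part of the
first-best value for which they account. That will be enough to handle problems
of bounded rank. The general case follows in Section~\ref{sec:general}.

\subsection{Hurdle mechanisms}

Fix a real number $A>2$ and define
\[
  w_k=A^k\,k!\quad(k\ge0),\qquad b_0=1,\qquad
  b_k=\Big(1-\frac1A\Big)w_k\quad(k\ge1),\qquad c=\frac{A-1}{A-2}.
\]
For $k\ge1$ we have $kw_{k-1}=w_k/A$. Reading $kw_{k-1}$ as $0$ when $k=0$, we
obtain for all $k\ge0$
\begin{equation}\label{eq:weights}
  b_k\ge1,\qquad b_k+kw_{k-1}=w_k,\qquad b_k-kw_{k-1}\ge b_k/c .
\end{equation}
To break ties, fix a small $\delta>0$. Let $\xi=(\xi_S)_{S\in\sol}$ be
independent uniform samples from $[0,\delta]$, independent of $\omega$, which
the principal draws before announcing her mechanism.

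\begin{defn}[hurdle mechanism]
Let $T=(T_U)$ assign a nonnegative number to each fragment. The {\em margin}
of a solution $S$ is
\[
  x(S)+\xi_S-\sum_{U\subseteq S}T_U .
\]
The {\em hurdle mechanism} for $T$ makes a solution eligible if its margin is
positive.
\end{defn}

Up to tie-breaking, a threshold is the case in which only $T_\emptyset$ is
nonzero. Let $u_T(\omega,\xi)$ be the largest margin of an available eligible
solution, or $0$ if there is none. For a parameter $\gamma>0$, we choose the
hurdles by solving the convex program
\begin{equation}\label{eq:program}
  \Psi(\gamma)=\min_{T\ge0}\ \big\{\gamma\,Q(T)+\E\,u_T\big\},
  \qquad\text{where}\quad Q(T)=\sum_U b_{|U|}\,\pi(U)\,T_U .
\end{equation}
The objective is continuous and tends to infinity with $T$, so the minimum is
attained.

\begin{lem}\label{lem:hurdle}
Let $T$ attain the minimum in \eqref{eq:program}, and let $\mathcal E$ be the
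event that some eligible solution is available. With probabilities taken over
both $\omega$ and $\xi$,
\begin{enumerate}
\item $\Pr(\mathcal E\mid U)\le\gamma\,w_{|U|}$ for every fragment $U$;
\item $\gamma\,Q(T)\le c\,(\DEL+\delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Almost surely the margins are distinct and nonzero. On $\mathcal E$, let
$\sigma$ be the available solution of largest margin. We write
$\sigma\supseteq U$ for the event that $\mathcal E$ holds and $\sigma$ contains
$U$. Almost surely, the partial derivative of $u_T$ with respect to $T_U$ exists
and equals $-\one[\sigma\supseteq U]$. Since $u_T$ is $1$-Lipschitz in $T_U$, we
may differentiate under the expectation, and the partial derivative of the
objective is $\gamma b_{|U|}\pi(U)-\Pr(\sigma\supseteq U)$. At the minimum it is
nonnegative, and it vanishes if $T_U>0$. As $\sigma\supseteq U$ implies
$U\subseteq\omega$, this says that
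\begin{equation}\label{eq:foc}
  \Pr(\sigma\supseteq U\mid U)\le\gamma\,b_{|U|},
  \qquad\text{with equality if } T_U>0 .
\end{equation}

Let $\mathcal B_U$ be the event that some available eligible solution does not
contain $U$. This is the event that the agent can conceal part of $U$. Let
$\mathcal E_i\subseteq\mathcal E$ be the event that some available eligible
solution does not involve draw $i$. If $U\subseteq\omega$, then an available
solution that omits $e=(i,a)\in U$ does not involve draw $i$ at all. Moreover,
$\mathcal E_i$ does not depend on $\omega_i$, so
$\Pr(\mathcal E_i\mid U)=\Pr(\mathcal E_i\mid U\setminus\{e\})$. A union bound
gives
\begin{equation}\label{eq:conceal}
  \Pr(\mathcal B_U\mid U)\le\sum_{e\in U}\Pr(\mathcal E\mid U\setminus\{e\}).
\end{equation}

We prove the first claim by induction on $k=|U|$. By \eqref{eq:conceal} and the
induction hypothesis,
\begin{equation}\label{eq:conceal2}
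  \Pr(\mathcal B_U\mid U)\le\gamma\,kw_{k-1},
\end{equation}
which also holds for $k=0$ because $\mathcal B_\emptyset$ is empty. If
$\mathcal E$ occurs, then either $\sigma\supseteq U$ or $\mathcal B_U$ occurs.
Hence $\Pr(\mathcal E\mid U)\le\gamma b_k+\gamma kw_{k-1}=\gamma w_k$.

For the second claim, let $\tau$ be a least valuable available eligible
solution, with $\tau=\bot$ outside $\mathcal E$. We write $\tau\supseteq U$ with
the same convention as for $\sigma$. For each fixed $\xi$ the mechanism is an
eligible set, so $\E\,x(\tau)\le\DEL$. On $\mathcal E$, the margin of $\tau$ is
positive, and so $x(\tau)+\delta\ge\sum_{U\subseteq\tau}T_U$. It follows that
\[
  \DEL+\delta\ \ge\ \sum_U T_U\Pr(\tau\supseteq U).
\]
If $\sigma\supseteq U$ and $\mathcal B_U$ does not occur, then
$\tau\supseteq U$. When $T_U>0$ and $|U|=k$, we therefore get from
\eqref{eq:foc}, \eqref{eq:conceal2} and \eqref{eq:weights} that
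\[
  \Pr(\tau\supseteq U)\ \ge\ \gamma\,\pi(U)\,(b_k-kw_{k-1})
  \ \ge\ \gamma\,\pi(U)\,b_k/c .
\]
Multiplying by $T_U$ and summing over $U$ proves the claim.
\end{proof}

\subsection{The value that hurdles leave behind}

The quantity $\gamma Q(T)$ is the rate at which $\Psi$ grows as a function of
$\ln\gamma$, and Lemma~\ref{lem:hurdle} says that the principal can collect a
$1/c$ fraction of it. Integrating over $\gamma$ gives the following statement,
from which our upper bounds will be derived.

\begin{lem}\label{lem:structure}
For every search problem, every $A>2$ and every $\gamma\in(0,1]$, there is a
family $R\subseteq\sol$ such that the event $G$ that some member of $R$ is
available satisfies
\begin{align}
  \Pr(G\mid U)&\le\gamma\,w_{|U|}\quad\text{for every fragment } U,
  \label{eq:global}\\
  \E\,[M\,\one_{G^c}]&\le c\,\Big(1+\ln\frac1\gamma\Big)\,\DEL .
  \label{eq:local}
\end{align}
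If the problem has rank at most $d$ and $\gamma w_d<1$, then $G$ is empty.
\end{lem}
\begin{proof}
Write $D=c\,(\DEL+\delta)$, and let $T^s$ attain the minimum in
\eqref{eq:program} for the parameter $s$. For $s<s'$, evaluating the objective
for $s'$ at $T^s$ and using Lemma~\ref{lem:hurdle} gives
\[
  \Psi(s')\le\Psi(s)+(s'-s)\,Q(T^s)\le\Psi(s)+(s'/s-1)\,D .
\]
Apply this along a geometric progression from $\gamma$ to $1$ with $m$ steps.
Since $m(\gamma^{-1/m}-1)\to\ln(1/\gamma)$ as $m\to\infty$, we obtain
$\Psi(1)\le\Psi(\gamma)+D\ln(1/\gamma)$.

For every $T\ge0$ we have $M\le u_T+\sum_{U\subseteq\omega}T_U$. Taking
expectations and using $b_k\ge1$ shows that $\OPT\le\Psi(1)$.

Now let $T=T^\gamma$ and $R=\{S\in\sol:x(S)>\sum_{U\subseteq S}T_U\}$. The
members of $R$ are eligible for every $\xi$, so \eqref{eq:global} follows from
the first part of Lemma~\ref{lem:hurdle}. We also have $u_T\le M\one_G+\delta$,
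so the second part gives $\Psi(\gamma)\le D+\E[M\one_G]+\delta$. Combining these
bounds,
\[
  \E\,[M\,\one_{G^c}]=\OPT-\E\,[M\,\one_G]
  \le c\,(\DEL+\delta)\Big(1+\ln\frac1\gamma\Big)+\delta .
\]
There are finitely many families $R$, so one of them arises for a sequence of
values of $\delta$ tending to $0$. That family satisfies \eqref{eq:local}.

Finally, any $S\in R$ has $1=\Pr(G\mid S)\le\gamma w_{|S|}$. So $R$ is empty if
the rank is at most $d$ and $\gamma w_d<1$.
\end{proof}

\subsection{Solutions of bounded size}

\begin{thm}\label{thm:rank}
For every search problem of rank at most $d$ and every $A>2$,
\[
  \OPT\le\frac{A-1}{A-2}\,\big(1+d\ln A+\ln d!\big)\,\DEL .
\]
As $d\to\infty$, the supremum of $\OPT/\DEL$ over problems of rank at most $d$
is $d\ln d\pm O(d\ln\ln d)$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:structure} with $\gamma<1/w_d$, so that $G$ is empty, and
let $\gamma$ tend to $1/w_d$. This gives the inequality. With $A=3+\ln d$, its
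factor is at most $d\ln d+O(d\ln\ln d)$. The matching lower bound is
Proposition~\ref{prop:lower} in Appendix~\ref{app:tight}.
\end{proof}

\section{Arbitrary Objectives}
\label{sec:general}

When solutions can be large, the event $G$ in Lemma~\ref{lem:structure} need
not be empty, and it may carry nearly all of $\OPT$. We now show that it
contributes little to $\OPT(t)$.

\subsection{Two probabilistic inequalities}

We use the Efron--Stein decomposition; see \citet[Chapter 8]{odonnell}. Let
$E_i$ be the operator that averages a function of $\omega$ over draw $i$. Put
$E_J=\prod_{i\in J}E_i$ and $L_J=\prod_{i\in J}(\mathrm{Id}-E_i)$. Every
function $f$ is the sum of the mutually orthogonal components
$f^{=I}=L_IE_{[n]\setminus I}f$, for $I\subseteq[n]$. We write
$f^{\le k}=\sum_{|I|\le k}f^{=I}$. The {\em noise operator} is
\[
  N_sf=\prod_{i}\big(E_i+s(\mathrm{Id}-E_i)\big)f=\sum_I s^{|I|}f^{=I}.
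\]
For $s\in[0,1]$, $N_sf(\omega)$ is the expectation of $f$ when each draw of
$\omega$ is independently kept with probability $s$ and otherwise redrawn. All
norms are taken with respect to the distribution of $\omega$.

The first inequality says that a global event has little weight on low degrees.
Apart from the constant, it is due to \citet{kllm,kllm-codes}.

\begin{lem}\label{lem:level}
Let $f$ be the indicator of an event $G$, and suppose that
$\Pr(G\mid U)\le\alpha$ for every fragment $U$ with $|U|\le k$. Then
$\|f^{\le k}\|_2^2\le(128^k\alpha)^{1/3}\Pr(G)$.
\end{lem}

The second is a version, for general draws, of the inequality behind the
threshold theorem of \citet{bt}. We need it only for small $t$.

\begin{lem}\label{lem:bt}
For $v\ge0$, let $P_v(t)=\Pr(M(\omega^t)>v)$. If $m$ is a positive integer and
$mt\le1$, then $1-P_v(mt)\le(1-P_v(t))^m$.
\end{lem}

We claim no novelty for these two lemmas. Appendix~\ref{app:tools} proves both
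in the form stated here.

\subsection{Reducing delegated search to a low-degree bound}

Let $f_v$ be the indicator of the event $M>v$, so that
$\OPT=\int_0^\infty\|f_v\|_2^2\,dv$. Define
\[
  W_k=\int_0^\infty\|f_v^{\le k}\|_2^2\,dv\quad(k\ge0),\qquad W_{-1}=0 .
\]
This sequence is nondecreasing, and it equals $\OPT$ for $k\ge n$. One can think
of $W_k$ as the part of the first-best value that is due to interactions among
at most $k$ draws. We first show that these quantities control $\OPT(t)$, and
then that $W_k$ obeys the same asymptotic bound as the whole value of a problem
of rank $k$.

\begin{lem}\label{lem:stability}
For $0\le t\le1$, we have $\OPT(t)\le\sum_{k=0}^n t^k\,(W_k-W_{k-1})$.
\end{lem}
\begin{proof}
Let $\omega'$ agree with $\omega$ on the draws kept in $\omega^t$, and redraw
the others. Both $\omega$ and $\omega'$ contain $\omega^t$, so
\[
  \Pr(M(\omega^t)>v)\le\E\,[f_v(\omega)f_v(\omega')]
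  =\langle f_v,N_tf_v\rangle=\sum_I t^{|I|}\,\|f_v^{=I}\|_2^2 .
\]
Now integrate over $v$.
\end{proof}

\begin{lem}\label{lem:spectrum}
There is a sequence $B_0,B_1,\dots$ with $B_k=(1+o(1))\,k\ln k$ such that
$W_k\le B_k\cdot\DEL$ for every search problem and every $k\ge0$.
\end{lem}
\begin{proof}
Since $W_0\le W_1$, we may take $B_0=B_1$ and assume $k\ge1$. Set $A=3+\ln k$.
For $m\ge0$, let $G_m$ be the event given by Lemma~\ref{lem:structure} for
\[
  \gamma_m=\frac{e^{-6(k+m)}}{128^k\,w_k}.
\]
Put $\lambda=1+\ln(1/\gamma_0)$. As $\lambda\ge6$, we have
$1+\ln(1/\gamma_m)=\lambda+6m\le(m+1)\lambda$. The problem has rank at most $n$,
so $G_m$ is empty for large $m$. The events
\[
  C_0=G_0^c,\qquad C_m=(G_0\cap\dots\cap G_{m-1})\setminus G_m\quad(m\ge1)
\]
therefore form a finite partition of the sample space. Let
$f_{v,m}=f_v\one_{C_m}$. Since $C_m\subseteq G_m^c$, inequality
\eqref{eq:local} gives
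\[
  \int_0^\infty\|f_{v,m}\|_2^2\,dv=\E\,[M\,\one_{C_m}]\le(m+1)\,c\lambda\,\DEL .
\]
For $m\ge1$ we also have $C_m\subseteq G_{m-1}$. By \eqref{eq:global},
Lemma~\ref{lem:level} applies to $f_{v,m}$ with $\alpha=\gamma_{m-1}w_k$, and it
gives
\[
  \|f_{v,m}^{\le k}\|_2^2\le e^{-2(k+m-1)}\,\|f_{v,m}\|_2^2 .
\]
For $m=0$ we use $\|f_{v,0}^{\le k}\|_2\le\|f_{v,0}\|_2$. Now
$f_v^{\le k}=\sum_m f_{v,m}^{\le k}$, and the triangle inequality for square
integrable functions of $(v,\omega)$ yields
\[
  \sqrt{W_k}\le\sqrt{c\lambda\,\DEL}\,
  \Big(1+e^{-k}\sum_{m\ge1}e^{-(m-1)}\sqrt{m+1}\Big)
  \le\sqrt{c\lambda\,\DEL}\,\big(1+3e^{-k}\big).
\]
We take $B_k=(1+3e^{-k})^2c\lambda$. Here $c=1+1/(1+\ln k)$ and
$\lambda=1+k(6+\ln128+\ln A)+\ln k!$, so $B_k=(1+o(1))\,k\ln k$.
\end{proof}

\subsection{The value of extra effort}

Recall that $\rho(t)$ is the supremum of $\OPT(t)/\DEL$ over all search
problems. With $H_j$ denoting the $j$th harmonic number, let
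\[
  \Lambda(t)=\frac{1}{1-t}\ln\frac{1}{1-t}=\sum_{j\ge1}H_j\,t^j .
\]
Putting the preceding lemmas together, we arrive at our main theorem.

\begin{thm}\label{thm:main}
There are absolute constants $c_1,c_2>0$ such that
\[
  1+c_1\Lambda(t)\ \le\ \rho(t)\ \le\ 1+c_2\Lambda(t)
  \qquad\text{for all } 0<t<1 .
\]
Moreover, $\rho(t)/\Lambda(t)\to1$ as $t\to1$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:stability}, summation by parts and Lemma~\ref{lem:spectrum},
\[
  \OPT(t)\le(1-t)\sum_{k\ge0}t^kW_k\le\DEL\cdot(1-t)\sum_{k\ge0}t^kB_k .
\]
The sum $H_1+\dots+H_k$ is asymptotic to $k\ln k$. So for each $\theta>0$ there
is a constant $\kappa_\theta$ such that
$B_k\le(1+\theta)(H_1+\dots+H_k)+\kappa_\theta$ for all $k\ge0$. Since
$(1-t)\sum_kt^k(H_1+\dots+H_k)=\Lambda(t)$, we get
\[
  \rho(t)\le(1+\theta)\,\Lambda(t)+\kappa_\theta .
\]
This proves the upper bound for $t\ge1/2$, where $\Lambda(t)>1$. It also shows
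that $\limsup_{t\to1}\rho(t)/\Lambda(t)\le1$.

Now let $t\le1/2$, and scale the values so that $\DEL=1$. The eligible set
$\{S:x(S)>v\}$ guarantees at least $vP_v(1)$, so $P_v(1/2)\le P_v(1)\le1/v$.
Apply Lemma~\ref{lem:bt} with $m=\lfloor1/(2t)\rfloor\ge1/(4t)$. For $v>1$ it
gives
\[
  P_v(t)\le-\ln\big(1-P_v(t)\big)\le-4t\,\ln\big(1-P_v(1/2)\big).
\]
For $1<v<2$, the right side is at most $4t\ln\frac{v}{v-1}$, whose integral over
this range is $8t\ln2$. For $v\ge2$ it is at most $8t\,P_v(1/2)$, because
$P_v(1/2)\le1/2$. Therefore
\[
  \OPT(t)=\int_0^\infty P_v(t)\,dv\le1+8t\ln2+8t\,\OPT(1/2)
  \le1+8t\,\big(\ln2+\rho(1/2)\big).
\]
As $\rho(1/2)$ is finite and $t\le\Lambda(t)$, the upper bound follows.

For the lower bounds, Proposition~\ref{prop:lower} shows that
$\liminf_{t\to1}\rho(t)/\Lambda(t)\ge1$. Proposition~\ref{prop:chain} shows
that $\rho(t)\ge1+t/(1-t)$, which is $1+\Omega(\Lambda(t))$ when $t$ is bounded
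away from $1$.
\end{proof}

The only eligible sets used for the upper bounds are hurdle mechanisms and
plain thresholds, so these suffice to achieve all of our guarantees. When the
draws are identically distributed, effort can also be measured by their number.

\begin{cor}
Suppose that the draws are i.i.d., and that whether a fragment is a solution,
and its value, depend only on the multiset of its outcomes. Let $\OPT_n$ and
$\DEL_n$ refer to the problem with $n$ labelled draws. Then
$\DEL_{2n}\ge\OPT_n/(2\rho(1/2))$, and for $m\ge n$,
\[
  \DEL_m\ge\Big(1-O\Big(\frac{n+\ln m}{m}\Big)\Big)\,\OPT_n .
\]
\end{cor}
\begin{proof}
In the problem with $m$ draws,
$\OPT(t)\ge\Pr(\mathrm{Bin}(m,t)\ge n)\cdot\OPT_n$. For $m=2n$ and $t=1/2$, the
probability is at least $1/2$. For the second claim, take $t=8(n+\ln m)/m$. If
$t>1/2$ there is nothing to prove. Otherwise $\rho(t)=1+O(t)$, and the Chernoff
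bound gives $\Pr(\mathrm{Bin}(m,t)<n)\le e^{-mt/8}\le1/m$.
\end{proof}

\subsection{Equal effort}

We now return to the benchmark $\OPT$. Call $x$ {\em subadditive} if
$x(S)\le x(S')+x(S\setminus S')$ whenever $S'\subseteq S\in\sol$. Following
\citet{mph}, call $x$ {\em MPH-$d$} if it is a maximum of finitely many
functions of the form $S\mapsto\sum_{U\subseteq S,\,|U|\le d}g(U)$ with
$g\ge0$. The class MPH-$1$ contains the additive and the nonnegative monotone
submodular objectives. The class MPH-$d$ contains the polynomials of degree $d$
with nonnegative coefficients.

\begin{thm}\label{thm:equal}
The price of delegation satisfies the following bounds, with absolute implied
constants.
\begin{enumerate}
\item In every search problem, $\OPT/\DEL=O((1+\eta)\ln(2+\eta))$.
\item If $\sol$ is downward-closed and $x$ is subadditive, then
  $\OPT/\DEL\le2\rho(1/2)$.
\item If $\sol$ is downward-closed and $x$ is MPH-$d$, then
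  $\OPT/\DEL=O(d\ln(d+1))$.
\end{enumerate}
\end{thm}
\begin{proof}
The two sides of Lemma~\ref{lem:stability} are polynomials that agree at $t=1$.
Comparing their derivatives there gives
\[
  \sum_k k\,(W_k-W_{k-1})\le\OPT'(1)=\eta\cdot\OPT .
\]
Hence $\OPT-W_k\le\eta\cdot\OPT/(k+1)$ for every $k\ge0$. With
$k=\lfloor2\eta\rfloor$ we get $\OPT\le2W_k\le2B_k\cdot\DEL$, which proves the
first part.

In the second part, splitting a best solution between the kept and the
discarded draws shows that
$M(\omega)\le M(\omega^{1/2})+M(\omega\setminus\omega^{1/2})$. So
$\OPT\le2\,\OPT(1/2)$.

In the third part, let $S$ be a best available solution and let $g$ attain the
maximum that defines $x(S)$. Removing a draw outside $S$ does not change $M$.
Removing $e\in S$ lowers $M$ by at most the sum of $g(U)$ over the sets
$U\subseteq S$ with $e\in U$ and $|U|\le d$. These losses add up to at most
$d\cdot x(S)$. So $\eta\le d$ by \eqref{eq:eta}, and the first part applies.
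\end{proof}

Appendix~\ref{app:tight} shows that the first and third bounds are tight up to
constant factors.

\subsection{A comparison with adaptive stopping}

\citet{kk} observed that an eligible set acts as an oblivious stopping rule
applied to the solutions in the agent's order of preference. In rank one, such
rules have the same worst-case factor of $2$ as general stopping rules. We close
by showing that this fails in higher rank.

Fix any order of the solutions. At each solution's turn, a gambler observes the
draws that it involves, and if it is available he may accept it and stop. Let
$\STOP$ be his optimal expected value.

\begin{prop}\label{prop:stop}
For every search problem, every order and every $t\in(0,1)$, we have
$\OPT(t)\le\STOP/(1-t)$. If the rank is at most $d$, then
$\OPT\le e\,(d+1)\,\STOP$.
\end{prop}
\begin{proof}
Number the draws in the order in which they are first observed, putting unused
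draws last. Let $i(S)$ be the number of draws observed when the decision on $S$
is made. For a fragment $F$ involving only the first $i$ draws, let
$X_i(F)=\max\{x(S):i(S)=i,\ S\subseteq F\}$. Define $V_n=X_n$ and
\[
  V_i(F)=\max\big\{X_i(F),\ \E\,V_{i+1}(F\cup\{(i+1,\omega_{i+1})\})\big\}.
\]
Then $\STOP=V_0(\emptyset)$. By backward induction each $V_i$ is monotone under
inclusion, and hence $V_i(F)\ge V_{i+1}(F)$.

Let $F_i$ be the part of $\omega^t$ among the first $i$ draws. Put
$Z_i=V_i(F_i)$ and $\Delta_i=Z_i-V_{i+1}(F_i)\ge0$, and condition on $F_i$. If
draw $i+1$ is discarded, then $Z_{i+1}=Z_i-\Delta_i$. If it is kept, then
$Z_{i+1}\ge Z_i-\Delta_i$ and the conditional mean of $Z_{i+1}$ is at most
$Z_i$. In that case $(Z_{i+1}-Z_i)^+\le Z_{i+1}-Z_i+\Delta_i$ has conditional
mean at most $\Delta_i$. Thus
\[
  \E\,(Z_{i+1}-Z_i)^+\le t\,\E\,\Delta_i
  \qquad\text{and}\qquad
  \E\,[Z_i-Z_{i+1}]\ge(1-t)\,\E\,\Delta_i .
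\]
Since $M(\omega^t)\le\max_iZ_i\le Z_0+\sum_i(Z_{i+1}-Z_i)^+$ and $Z_n\ge0$, we
obtain $\OPT(t)\le Z_0+\frac{t}{1-t}Z_0$. For the last claim, use
$\OPT(t)\ge t^d\,\OPT$ with $t=d/(d+1)$.
\end{proof}

Together with Theorem~\ref{thm:rank}, this shows that in rank $d$ adaptive
stopping can be better than delegation by a factor $\Omega(\log d)$.

\appendix

\section{Proofs of the Probabilistic Inequalities}
\label{app:tools}

\subsection{Global events have little weight on low degrees}

We follow the route of \citet{kllm,kllm-codes}, which passes through a bound on
fourth moments. Allowing vector values keeps the induction short.

\begin{lem}\label{lem:fourth}
If $g$ is a function of $\omega$ with values in a finite-dimensional real inner
product space $\mathcal H$, with norm $|\cdot|$, then
\[
  \E\,|N_{1/2}\,g|^4\le\sum_{J\subseteq[n]}
  \E\Big[\big(\E[\,|L_Jg|^2\mid\omega_J]\big)^2\Big].
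\]
\end{lem}
\begin{proof}
Let $a\in\mathcal H$ be fixed and let $z$ be a random vector of mean zero.
Expanding $(|a|^2+2\langle a,z\rangle+|z|^2)^2$ and using
$4|a||z|^3\le2|a|^2|z|^2+2|z|^4$, we find
\begin{align*}
  \E\,|a+z|^4&\le|a|^4+6|a|^2\,\E|z|^2+4|a|\,\E|z|^3+\E|z|^4\\
  &\le|a|^4+8|a|^2\,\E|z|^2+3\,\E|z|^4 .
\end{align*}
Replacing $z$ by $z/2$, and noting that $\E|a+z|^2=|a|^2+\E|z|^2$, gives
\begin{equation}\label{eq:onedim}
  \E\,|a+z/2|^4\le\big(\E\,|a+z|^2\big)^2+\E\,|z|^4 .
\end{equation}

We now use induction on $n$, the case $n=0$ being trivial. Let $N'$ be the
operator $N_{1/2}$ acting on the first $n-1$ draws only. Fix those draws, apply
\eqref{eq:onedim} with $a=E_nN'g$ and $z=L_{\{n\}}N'g$, and then average. This
gives
\[
  \E\,|N_{1/2}\,g|^4\le\E\big[(E_n|N'g|^2)^2\big]+\E\,|N'L_{\{n\}}g|^4 .
\]
For the first term, regard $g$ as a function of the first $n-1$ draws with
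values in $L^2(\Omega_n;\mathcal H)$. The induction hypothesis bounds this term
by the summands in the lemma with $n\notin J$. For the second term, apply the
induction hypothesis to $L_{\{n\}}g$ for each fixed $\omega_n$, and average over
$\omega_n$. This gives the summands with $n\in J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Let $h=f^{\le k}$ and $g=\sum_{|I|\le k}2^{|I|}f^{=I}$, so that $N_{1/2}\,g=h$.
The operator $L_J$ keeps the components with $I\supseteq J$ and removes the
others. In particular, $L_Jg=0$ if $|J|>k$.

Suppose that $|J|\le k$. For fixed $\omega_J$, the functions $f^{=I}$ with
$I\supseteq J$ are orthogonal as functions of the remaining draws. Indeed, two
such sets $I$ differ at some $i\notin J$; one of the two functions has mean zero
over $\omega_i$, and the other does not depend on $\omega_i$. Hence
\[
  \E[(L_Jg)^2\mid\omega_J]\le4^k\,\E[(L_Jf)^2\mid\omega_J].
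\]
Next, $L_Jf=\sum_{K\subseteq J}(-1)^{|K|}E_Kf$. Since $0\le E_Kf\le1$, each term
satisfies
\[
  \E[(E_Kf)^2\mid\omega_J]\le\E[E_Kf\mid\omega_J]
  =\Pr(G\mid\omega_{J\setminus K})\le\alpha .
\]
By the triangle inequality, $\E[(L_Jf)^2\mid\omega_J]\le4^k\alpha$, and so
$\E[(L_Jg)^2\mid\omega_J]\le16^k\alpha$. Lemma~\ref{lem:fourth} now gives
\[
  \|h\|_4^4\le16^k\alpha\sum_J\|L_Jg\|_2^2
  =16^k\alpha\sum_{|I|\le k}2^{|I|}\,4^{|I|}\,\|f^{=I}\|_2^2
  \le128^k\alpha\,\|h\|_2^2 .
\]
By H\"older's inequality,
$\|h\|_2^2=\langle f,h\rangle\le\Pr(G)^{3/4}\|h\|_4$. Therefore
$\|h\|_2^8\le\Pr(G)^3\cdot128^k\alpha\,\|h\|_2^2$, which rearranges to the
claim.
\end{proof}

\subsection{Splitting the search into parts}

\begin{proof}[Proof of Lemma~\ref{lem:bt}]
We build $m$ random fragments $F_1,\dots,F_m$, treating the $n$ draws
independently and each in one of two ways. A {\em shared} draw is made with
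probability $mt$, and is then given to one fragment chosen uniformly at random.
For a {\em copied} draw, each fragment independently makes its own copy with
probability $t$. Let $\mathcal A$ be the event that $M(F_j)\le v$ for all $j$.

If all draws are shared, then $F_1\cup\dots\cup F_m$ is distributed as
$\omega^{mt}$, so $\Pr(\mathcal A)\ge1-P_v(mt)$. If all are copied, then
$\Pr(\mathcal A)=(1-P_v(t))^m$. It remains to check that changing one draw from
shared to copied does not decrease $\Pr(\mathcal A)$.

Condition on what the fragments receive from the other draws. If some fragment
already has $M(F_j)>v$, then $\mathcal A$ fails in both cases. Otherwise, let
$s_j$ be the probability that adding the draw to $F_j$ raises $M(F_j)$ above
$v$. The conditional probability of $\mathcal A$ is $1-t\sum_js_j$ if the draw
is shared. It is $\prod_j(1-ts_j)$, which is at least as large, if the draw is
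copied.
\end{proof}

\section{Tightness of the Bounds}
\label{app:tight}

In the two constructions below, each draw either succeeds or fails, and a
solution requires a given set of draws to succeed. The first is the familiar
martingale example for stopping problems with dependent values; a similar one
appears in \citet{isw}.

\begin{prop}\label{prop:chain}
For every $t\in(0,1)$, we have $\rho(t)\ge1/(1-t)$. The factor $1/(1-t)$ in
Proposition~\ref{prop:stop} cannot be improved.
\end{prop}
\begin{proof}
Let each of $n$ draws succeed with probability $p$. For $0\le k\le n$, solution
$S_k$ requires the first $k$ draws to succeed and is worth $p^{-k}$. The least
valuable member of a nonempty eligible set is available whenever any member is.
So $\DEL=1$. In the order $S_0,\dots,S_n$, the gambler's rewards
$p^{-k}\one[S_k\subseteq\omega]$ form a martingale, and so $\STOP=1$ too. On the
other hand, $\OPT(t)\ge\sum_{k=0}^n(tp)^k(1-tp)\,p^{-k}$. Let $p\to0$ and
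$n\to\infty$.
\end{proof}

To gain a logarithmic factor, we replace the chain by the lattice of all subsets
of a set of rare discoveries. Each subset can be improved by some common
discoveries of its own. The principal would like to insist on these
improvements. But an agent holding $k$ rare discoveries has $k$ ways to conceal
one of them, and some subset that results is likely to have all of its
improvements.

\begin{prop}\label{prop:lower}
As $d\to\infty$, there are search problems of rank at most $d$ with
$\OPT/\DEL\ge d\ln d-O(d\ln\ln d)$. As $t\to1$, we have
$\rho(t)\ge(1-o(1))\,\Lambda(t)$.
\end{prop}
\begin{proof}
Fix integers $3\le k_0\le k_1$, and put
\[
  r=\frac{2\ln k_0}{k_0}<1,\qquad \ell=\lceil\ln^2k_0\rceil,\qquad q=r^{1/\ell}.
\]
Let $0<p<r\,2^{-k_1}$. There are $k_1$ draws called {\em keys}, each succeeding
with probability $p$. For each set $K$ of at least $k_0$ keys, there are $\ell$
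further draws called the {\em improvements} of $K$, each succeeding with
probability $q$. For each such $K$ and each $0\le j\le\ell$, the solution
$S(K,j)$ requires the keys in $K$ and the first $j$ improvements of $K$ to
succeed. Its value is
\[
  x(S(K,j))=\binom{k_1}{|K|}^{-1}p^{-|K|}\,q^{-j}.
\]
The rank is $k_1+\ell$. A solution with $k$ keys has value between
$2^{-k_1}p^{-k}$ and $p^{-k}/r$. By the choice of $p$, a solution with fewer
keys is always less valuable than one with more.

\medskip\noindent{\em The first-best value.}
If $J$ is the length of the initial run of successes among $\ell$ improvements,
then
\[
  \E\,q^{-J}=1+\ell(1-q)\ge1+\ln\frac1r-\frac{\ln^2(1/r)}{2\ell}\ge\ln\frac1r .
\]
Let $|K|=k\ge k_0$. With probability $(tp)^k(1-tp)^{k_1-k}\,t^\ell$, the keys
that are kept in $\omega^t$ and succeed are exactly those in $K$, and all the
improvements of $K$ are kept. These events are disjoint for different $K$, and
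they are independent of the outcomes of the improvements. Hence
\begin{equation}\label{eq:lb-opt}
  \OPT(t)\ge(1-p)^{k_1}\;t^\ell\,\ln\frac1r\;\sum_{k=k_0}^{k_1}t^k .
\end{equation}

\medskip\noindent{\em The value of an eligible set.}
Fix $R$. Let $\mathcal F$ be the family of sets $K$ for which some $S(K,j)$ lies
in $R$, and let $j(K)$ be the least such $j$. Let $m(K)$ be the number of
members of $\mathcal F$ that are proper subsets of $K$.

Suppose that the set of successful keys is exactly $K$, which has probability at
most $p^{|K|}$. A solution that uses a proper subset of $K$ is worth at most
$p^{1-|K|}/r$. Summed over all $K$, such solutions contribute at most
$2^{k_1}p/r$ to $\val(R)$.

If instead the least valuable available eligible solution uses all of $K$, then
$K\in\mathcal F$ and that solution is $S(K,j(K))$. For this to happen,
$S(K,j(K))$ must be available, which has conditional probability $q^{j(K)}$.
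Also, $S(K',j(K'))$ must be unavailable for each $K'\in\mathcal F$ with
$K'\subsetneq K$, which has conditional probability $1-q^{j(K')}\le1-r$. These
events concern disjoint sets of improvements, so they are independent. Therefore
\begin{equation}\label{eq:lb-val}
  \val(R)\le\frac{2^{k_1}p}{r}
  +\sum_{K\in\mathcal F}\binom{k_1}{|K|}^{-1}(1-r)^{m(K)} .
\end{equation}

To bound the sum, order the keys uniformly at random. A set $K\in\mathcal F$ of
size $k$ is a prefix of the order with probability $\binom{k_1}{k}^{-1}$. Given
this, a nonempty proper subset $K'$ of $K$ is a prefix with probability
$\binom{k}{|K'|}^{-1}\le1/k$. So $K$ is the shortest prefix that belongs to
$\mathcal F$ with probability at least $\binom{k_1}{k}^{-1}(1-m(K)/k)^+$. These
events are disjoint, and thus
\[
  \sum_{K\in\mathcal F}\binom{k_1}{|K|}^{-1}\Big(1-\frac{m(K)}{|K|}\Big)^+\le1 .
\]
For all $m\ge0$ we have $(1-r)^m\le(1-m/k)^++(1-r)^k$. This follows from
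convexity when $m\le k$, and from monotonicity when $m>k$. The sum in
\eqref{eq:lb-val} is therefore at most
\[
  1+\sum_{k\ge k_0}(1-r)^k\le1+\frac{e^{-rk_0}}{r}\le1+\frac1{k_0}.
\]

\medskip\noindent{\em Choice of parameters.}
The last bound does not depend on $R$. Together with \eqref{eq:lb-opt} and
\eqref{eq:lb-val}, it shows that
\[
  \liminf_{p\to0}\frac{\OPT(t)}{\DEL}\ \ge\
  \frac{\ln k_0-\ln(2\ln k_0)}{1+1/k_0}\;t^\ell\sum_{k=k_0}^{k_1}t^k .
\]
For the first claim, take $t=1$, $k_0=\lceil d/\ln d\rceil$ and $k_1=d-\ell$.
The right side is then
\[
  \big(\ln d-O(\ln\ln d)\big)\cdot d\,\big(1-O(1/\ln d)\big)
  =d\ln d-O(d\ln\ln d).
\]
For the second claim, write $t=1-\eps$, take
$k_0=\lceil1/(\eps\ln(1/\eps))\rceil$, and let $k_1\to\infty$. As $\eps\to0$ we
have $t^{\ell+k_0}\to1$ and $\ln k_0\sim\ln(1/\eps)$. So the right side is
$(1-o(1))\,\eps^{-1}\ln(1/\eps)$.
\end{proof}

The same problems show that Theorem~\ref{thm:equal} is tight. In a problem of
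rank at most $d$, only the draws of one best solution can contribute to the sum
in \eqref{eq:eta}, and each contributes at most $M$. So $\eta\le d$, and the
first part of the theorem cannot be improved by more than a constant factor.

For the third part, add for each solution $S$ a new draw $e_S$ that always
succeeds. Let the feasible sets be the subsets of the sets $S\cup\{e_S\}$, and
let the objective be
\[
  F\mapsto\sum_{S\in\sol}x(S)\,\one\big[S\cup\{e_S\}\subseteq F\big].
\]
This is a polynomial of degree at most $d+1$ with nonnegative coefficients. It
equals $x(S)$ on $S\cup\{e_S\}$ and vanishes on all other feasible sets. Making
worthless solutions eligible never helps the principal, so $\OPT$ and $\DEL$ are
unchanged. The lower bound persists even for an agent with additive utility,
because his weights on the draws $e_S$ can rank the valuable solutions in any
order.

\end{document}
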